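\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Macaulay-Lex colored quotient rings]{A short proof of the classification of Macaulay-Lex colored quotient rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chong determined which colored quotient rings are Macaulay-Lex, and so obtained a common generalization of the Clements-Lindstr\"om and Frankl-F\"uredi-Kalai theorems. We give a short, self-contained proof of this classification. Sufficiency reduces to two exchanges of a single monomial, and necessity to one counting lemma. Neither of the two classical theorems is assumed, nor is Macaulay's theorem. We also restore a degenerate case missing from the original statement, and derive Chong's theorem on the $f$-vectors of generalized colored complexes in a few lines.
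\end{abstract}

\maketitle

\section{Introduction and overview}

Macaulay \cite{Mac} proved that lex ideals realize all Hilbert functions of graded ideals in a polynomial ring. The definition of a lex ideal also makes sense modulo a monomial ideal: it is a monomial ideal that is spanned, in each degree, by the lexicographically largest nonzero monomials. Following Mermin and Peeva \cite{MP}, such a quotient is called \emph{Macaulay-Lex} if each of its graded ideals has the Hilbert function of a lex ideal.

Two families of examples come from extremal combinatorics. Clements and Lindstr\"om \cite{CL} treated quotients by powers of the variables with weakly increasing exponents. Mermin and Murai \cite{MM} treated colored squarefree rings, refining the theorem of Frankl, F\"uredi and Kalai \cite{FFK} on colored complexes; see \cite{Lon}, \cite[Chap.~8]{Eng} and \cite{Kuz} for other approaches. Chong \cite{Cho} placed both families in the following class.

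\begin{definition}\label{def:W}
Let $a_1,\dots,a_n\in\{1,2,\dots,\infty\}$, and let $\lambda_1,\dots,\lambda_n$ be positive integers. Put $X_i=\{x_{i,1},\dots,x_{i,\lambda_i}\}$ and $X=X_1\cup\dots\cup X_n$. We say that $x_{i,j}$ has \emph{color} $i$ and lies in \emph{row} $j$. Variables in higher rows are larger, and within row $j$ we set $x_{i,j}>x_{i',j}$ for $i<i'$. Over a field $\Bbbk$, the \emph{colored quotient ring} of type $\mathbf a=(a_1,\dots,a_n)$ and composition $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_n)$ is
\[
W=\Bbbk[X]\Big/\sum_{i=1}^n\langle X_i\rangle^{a_i+1},\qquad\text{where }\langle X_i\rangle^\infty=0 .
\]
\end{definition}

\begin{theorem}[Chong {\cite[Thm.~1.2]{Cho}}]\label{thm:main}
The ring $W$ is Macaulay-Lex if and only if at least one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $W$ is \emph{mixed}: for some $0\le r\le n$ we have $a_1=\dots=a_r=1$, $\lambda_{r+1}=\dots=\lambda_n=1$ and $a_{r+1}\le\dots\le a_n$.
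\item $W$ is \emph{hinged}: $a_1\le\dots\le a_n$ and $\lambda_2=\dots=\lambda_n=1$.
\item $\mathbf a=(\infty,\dots,\infty)$.
\end{enumerate}
\end{theorem}

Case (iii) is not listed in \cite{Cho}, but it is needed. For $\mathbf a=(\infty,\infty)$ and $\boldsymbol\lambda=(1,2)$, the ring $W$ is neither mixed nor hinged, yet it is a polynomial ring and hence Macaulay-Lex. For every type other than $(\infty,\dots,\infty)$, Theorem~\ref{thm:main} is exactly Chong's statement.

The proof in \cite{Cho} minimizes lower shadows. It first shows that lower shadows of segments are segments, and then analyzes compressed sets through eight lemmas and three cases. It also uses Macaulay's theorem and several structural results of Shakin \cite{Sha} and Mermin-Peeva \cite{MP}. We fix a set of monomials of degree $d$ and maximize the number of monomials of degree $d+1$ that it supports. We also separate two tasks: adjoining a smallest variable with bounded exponent (Proposition~\ref{prop:adjoin}), and the type $(1,\dots,1)$ (Proposition~\ref{prop:ones}). Each is settled by trading the last element of a compressed set for its first gap. The only outside fact we use is that passing to an initial ideal preserves the Hilbert function.

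The general method is not new. Compression followed by an exchange goes back to \cite{CL}, and compression along subsets of the variables is developed in \cite{MP,Mer}. Our formulation is the upper shadow problem in complementary form. Working on that side, and comparing the growth of individual monomials, follows Mermin and Murai \cite{MM}, who proved Proposition~\ref{prop:ones} for $\lambda_1\ge\dots\ge\lambda_n$. Proposition~\ref{prop:adjoin} is due to Shakin \cite{Sha} and Mermin-Peeva \cite{MP} when the exponent is unbounded. In general it is a monomial counterpart of the extension results of Caviglia and Kummini \cite[Sec.~3]{CK}, and condition (B) in its proof corresponds to their stability condition. Simple proofs of the Macaulay and Clements-Lindstr\"om theorems were also given by Abedelfatah \cite{Abe}. Our contribution is the reduction of the whole classification to these two propositions and one obstruction, together with the short arguments for them.

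The same tools give the second main result of \cite{Cho}, whose terminology is recalled in Section~\ref{sec:multi}.

\begin{theorem}[Chong {\cite[Thm.~1.3]{Cho}}]\label{thm:f}
Let $a_1,\dots,a_n$ be positive integers. Reverse-lexicographic $\mathbf a$-colored complexes realize all $f$-vectors of $\mathbf a$-colored complexes if and only if $n=1$ or $\mathbf a=(1,\dots,1)$. The same holds for multicomplexes.
\end{theorem}

Section~\ref{sec:ML} sets up compression and exchange. Sections~\ref{sec:non} and~\ref{sec:suff} prove the two directions of Theorem~\ref{thm:main}, Section~\ref{sec:multi} proves Theorem~\ref{thm:f}, and Section~\ref{sec:remarks} contains two remarks.

\section{Macaulay-Lex rings}\label{sec:ML}

In this section $X$ is any finite linearly ordered set of variables. We write a monomial $m$ as a word with weakly decreasing letters. Let $m^{(k)}$ be the product of its first $k$ letters, and let $\min m$ be its last letter. On monomials of equal degree, the lex order $\le$ is the dictionary order of these words, and it is compatible with multiplication. Two facts are immediate.
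\begin{enumerate}[label=(L\arabic*)]
\item If $m\le m'$, then $m^{(k)}\le m'^{(k)}$.
\item The largest degree $k$ divisor of $m$ is $m^{(k)}$. In particular, if $\deg m=d\ge1$ and $x$ is a variable, then $m$ is the largest degree $d$ divisor of $mx$ if and only if $x\le\min m$.
\end{enumerate}

A \emph{multicomplex} is a set of monomials closed under taking divisors. A nonempty multicomplex $P$ is the monomial basis of a quotient of $\Bbbk[X]$ by a monomial ideal, and we call $P$ Macaulay-Lex if this quotient is. For a set $M$ of monomials, $M_d$ denotes its degree $d$ part.

Fix such a $P$. An \emph{initial segment} of $P_d$ is a set consisting of its $s$ smallest elements, for some $s\ge0$. For $M\subseteq P$, we obtain $M^*$ by replacing each $M_d$ with the initial segment of $P_d$ of the same size. For $B\subseteq P_d$, put
\[
\beta(B)=\{m\in P_{d+1}:\text{every degree $d$ divisor of $m$ lies in }B\}.
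\]
If $C$ is an initial segment of $P_d$, then (L2) gives
\begin{equation}\label{eq:seg}
\beta(C)=\{m\in P_{d+1}:m^{(d)}\in C\},
\end{equation}
which is an initial segment by (L1). The following criterion is standard.

\begin{lemma}\label{lem:crit}
The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P$ is Macaulay-Lex.
\item $M^*$ is a multicomplex for every multicomplex $M\subseteq P$.
\item $|\beta(B)|\le|\beta(B^*)|$ for all $d$ and all $B\subseteq P_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
A graded ideal of $\Bbbk[X]$ has the same Hilbert function as its initial ideal \cite[Thm.~15.26]{Eis}, and the initial ideal contains every monomial of the original ideal. So it suffices to test (a) on monomial ideals. These are spanned by the sets $P\setminus M$ with $M\subseteq P$ a multicomplex, and they are lex exactly when $M=M^*$. Thus (a) and (b) are equivalent.

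To get (c) from (b), take $M=P_{<d}\cup B\cup\beta(B)$. Conversely, (c) gives $|M_{d+1}|\le|\beta(M_d)|\le|\beta(M_d^*)|$ for every multicomplex $M\subseteq P$. As $\beta(M_d^*)$ is an initial segment, it contains $M_{d+1}^*$. This is (b).
\end{proof}

By (b), if $P$ is Macaulay-Lex, then so is each \emph{truncation} $P_{\le a}=\{m\in P:\deg m\le a\}$.

The \emph{weight} of $B\subseteq P_d$ is the sum of the positions of its elements in the increasing list of $P_d$. Call $B$ \emph{extremal} if it maximizes $|\beta(B)|$ among the subsets of $P_d$ of its size, and has least weight among the maximizers. By (c), \emph{$P$ is Macaulay-Lex if every extremal set is an initial segment.} The next two lemmas record what we need about extremal sets.

Let $Y\subseteq X$, and let $q\in P$ involve no variable of $Y$. For $M\subseteq P$, the \emph{fiber} $M[q]$ is the set of monomials $m$ in the variables $Y$ such that $qm\in M$.

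\begin{lemma}[Compression]\label{lem:comp}
Suppose that every fiber $P[q]$ is Macaulay-Lex, and that $P[q']$ is an initial segment of $P[q]$ in each degree whenever $q$ divides $q'$. If $B\subseteq P_d$ is extremal, then each $B[q]$ is an initial segment of $P[q]_{d-\deg q}$.
\end{lemma}

\begin{proof}
Let $M=P_{<d}\cup B\cup\beta(B)$ and $N=\bigcup_q q\cdot M[q]^*$, where $M[q]^*$ is formed in $P[q]$. Each $M[q]^*$ is a multicomplex by Lemma~\ref{lem:crit}. If $q$ divides $q'$, then $M[q']\subseteq M[q]$. Hence $M[q']^*\subseteq M[q]^*$, because both are initial segments of $P[q]$ in each degree. So $N$ is a multicomplex with $|N_k|=|M_k|$ for all $k$. In particular, $|N_d|=|B|$ and $|\beta(N_d)|\ge|N_{d+1}|=|\beta(B)|$. If $N_d\ne B$, then $N_d$ has smaller weight than $B$, contrary to extremality.
\end{proof}

\begin{lemma}[Exchange]\label{lem:ex}
Let $B\subseteq P_d$ be extremal but not an initial segment. Let $u$ be the smallest element of $P_d\setminus B$ and $v$ the largest element of $B$, so that $u<v$. Put $B'=(B\setminus\{v\})\cup\{u\}$ and
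\[
L=\{x\in X:vx\in\beta(B)\},\qquad G=\{x\in X:ux\in\beta(B')\}.
\]
Then $|G|<|L|$, and $x\le\min v$ for every $x\in L$.
\end{lemma}

\begin{proof}
In passing from $\beta(B)$ to $\beta(B')$, we lose the monomials $vx$ with $x\in L$ and gain the monomials $ux$ with $x\in G$. Since $B'$ has smaller weight than $B$, extremality forces $|G|<|L|$. If $x\in L$, the largest degree $d$ divisor of $vx$ lies in $B$ and so equals $v$. Now apply (L2).
\end{proof}

\section{Non-Macaulay-Lex colored quotient rings}\label{sec:non}

All of our negative results come from one observation.

\begin{lemma}\label{lem:obs}
Let $P$ be a Macaulay-Lex multicomplex. Let $q<p$ be variables, let $k\ge1$, and let $g$ be a monomial in variables larger than $p$ such that $gp^k,gq^k\in P$. Write $\kappa(m)$ for the number of variables $x\le p$ with $mx\notin P$. Then $\kappa(gq^k)\le\kappa(gp^k)$.
\end{lemma}

\begin{proof}
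Put $m=gp^k$ and $w=gq^k$, and let $C$ be the initial segment with largest element $m$. By \eqref{eq:seg}, $\beta(C)$ contains every $mx\in P$ with $x\le p$. If $wx\in\beta(C)$, then $x\le p$, since otherwise $wx$ has the divisor $gq^{k-1}x>m$. So if $\kappa(w)>\kappa(m)$, then $\beta(C)$ contains fewer multiples of $w$ than of $m$, that is, $|\beta(C\setminus\{w\})|>|\beta(C\setminus\{m\})|$. Since $(C\setminus\{w\})^*=C\setminus\{m\}$, this contradicts Lemma~\ref{lem:crit}.
\end{proof}

\begin{proposition}\label{prop:nec}
If $W$ is Macaulay-Lex, then it satisfies \textup{(i)}, \textup{(ii)} or \textup{(iii)} of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Let $P$ be the monomial basis of $W$, and write $a(x)=a_i$ for $x\in X_i$. We first show that
\begin{equation}\label{eq:mono}
q<p\quad\Longrightarrow\quad a(q)\ge a(p).
\end{equation}
If this fails, take $g=1$ and $k=a(q)<a(p)$. Then $\kappa(p^k)=0$, while $q^k\in P$ and $q^{k+1}\notin P$, contrary to Lemma~\ref{lem:obs}.

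Applied to the first row, \eqref{eq:mono} gives $a_1\le\dots\le a_n$. If $W$ is not hinged, there is a largest $s\ge2$ with $\lambda_s\ge2$. Since $x_{1,1}<x_{s,2}$, \eqref{eq:mono} shows that $a_1,\dots,a_s$ have a common value $a$. If $a=1$, then $W$ is mixed with $r=s$. If $a=\infty$, then (iii) holds. Otherwise take $g=x_{s,2}^{a-1}$, $p=x_{1,1}$, $q=x_{s,1}$ and $k=1$. Then $\kappa(gp)=0$ because $a\ge2$, while $gq\in P$ and $gq^2\notin P$. This again contradicts Lemma~\ref{lem:obs}.
\end{proof}

\section{Mixed or hinged colored quotient rings}\label{sec:suff}

We begin with two variables, where a direct count suffices.

\begin{lemma}\label{lem:two}
If $x>y$ and $0\le a\le b\le\infty$, then $T=\{x^iy^j:i\le a,\ j\le b\}$ is Macaulay-Lex.
\end{lemma}

\begin{proof}
We check Lemma~\ref{lem:crit}(c), and may assume $\emptyset\ne B\subsetneq T_d$. An element of $\beta(B)$ other than $x^{d+1}$ and $y^{d+1}$ is the least common multiple of two consecutive terms of the list $y^d,xy^{d-1},\dots,x^d$, both lying in $B$. There are at most $|B|-1$ such pairs, and at most $|B|-2$ if $B$ contains both ends of the list. Hence $|\beta(B)|\le|B|$. If $d\ge b$, then $x^{d+1},y^{d+1}\notin T$, so $|\beta(B)|\le|B|-1$.

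By \eqref{eq:seg}, $\beta(B^*)$ contains $my$ whenever $m\in B^*$ and $my\in T$. The condition $my\in T$ excludes no $m$ if $d<b$, and at most one if $d\ge b$. In both cases $|\beta(B^*)|\ge|\beta(B)|$.
\end{proof}

\begin{proposition}\label{prop:adjoin}
Let $1\le b\le\infty$, and let $Q$ be a Macaulay-Lex multicomplex in which no exponent exceeds $b$. Let $y$ be a new variable, smaller than all the others. Then $P=\{my^e:m\in Q,\ e\le b\}$ is Macaulay-Lex.
\end{proposition}

\begin{proof}
Write $e(m)$ for the exponent of $y$ in $m$, and let $B\subseteq P_d$ be extremal. We claim that for every $m\in B$:
\begin{enumerate}[label=(\Alph*)]
\item if $m'\in P_d$, $m'\le m$ and $e(m')=e(m)$, then $m'\in B$;
\item if $e(m)<b$ and a variable $x\ne y$ divides $m$, then $my/x\in B$.
\end{enumerate}
Both follow from Lemma~\ref{lem:comp}. For (A), let $Y$ consist of all variables except $y$; every fiber is then $Q$. For (B), let $Y=\{x,y\}$. The fiber $P[q]$ is the multicomplex of Lemma~\ref{lem:two} with $a=\sup\{i:qx^i\in Q\}\le b$. Replacing $q$ by a multiple can only lower $a$, and lowering $a$ leaves an initial segment in each degree.

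Suppose $B$ is not an initial segment, and use the notation of Lemma~\ref{lem:ex}. Assume first that $e(u)\ge e(v)$, and put $k=d-e(u)$. The monomial $v'=v^{(k)}y^{d-k}$ arises from $v$ by changing $e(u)-e(v)$ letters to $y$, so $v'\in B$ by (B). Moreover $e(v')=e(u)$, and $u=u^{(k)}y^{d-k}\le v'$ by (L1). Thus (A) gives $u\in B$, a contradiction.

Hence $e(u)<e(v)\le b$. Then $\min v=y$, so $|L|\le1$. Also $uy\in P$, and its degree $d$ divisors are at most $u$ by (L2), so they all lie in $B'$. Thus $y\in G$, which contradicts $|G|<|L|$.
\end{proof}

\begin{proposition}\label{prop:ones}
Every colored quotient ring of type $(1,\dots,1)$ is Macaulay-Lex.
\end{proposition}

\begin{proof}
The monomial basis $P$ consists of the products of variables of distinct colors. We use induction on $n$, starting from $P=\{1\}$ for $n=0$. Let $B\subseteq P_d$ be extremal. Say that two monomials \emph{agree} in color $i$ if they contain the same variable of that color, or if both miss that color. For $Y=X\setminus X_i$, all fibers are equal, and they are Macaulay-Lex by induction. So Lemma~\ref{lem:comp} gives:
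\begin{equation}\label{eq:agree}
\text{if $m\in B$, $m'\in P_d$, $m'\le m$, and $m,m'$ agree in some color, then $m'\in B$.}
\end{equation}

Suppose $B$ is not an initial segment, and use the notation of Lemma~\ref{lem:ex}. Note that $L\ne\emptyset$. Let $z=x_{c,j}$ be the largest variable of $v$, and call a monomial \emph{low} if all its variables are smaller than $z$. By \eqref{eq:agree}, $z$ does not divide $u$. Since $u<v$, it follows that $u$ is low.

\smallskip
\noindent\emph{Claim. Every low $w\in P_d$ that misses a color $i\ne c$ lies in $B$.}

Choose $x\in L$. Delete from $vx$ its variable of color $i$ if it has one, and otherwise delete $x$. The result lies in $B$, because $vx\in\beta(B)$. It contains $z$, so it is larger than $w$, and it misses color $i$. The claim now follows from \eqref{eq:agree}.

\smallskip
By the claim, $u$ contains every color other than $c$. Since $L\neq\emptyset$, we also have $d+1\le n$. Therefore $d=n-1$, and $u$ misses exactly the color $c$. For $k<j$, each degree $d$ divisor of $ux_{c,k}$ other than $u$ is low and misses a color other than $c$, so it lies in $B\setminus\{v\}$. Thus $x_{c,1},\dots,x_{c,j-1}\in G$, and hence $|L|\ge j$.

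All variables of $L$ have the one color that $v$ misses, so some $x\in L$ lies in row $j$ or higher. As $x\le\min v$, every variable of $vx$ lies in row $j$ or higher. Now $vx/z$ belongs to $B$ and, like $u$, misses exactly the color $c$. The variables of $u$ lie in row $j$ or lower, so comparing color by color gives $u\le vx/z$. By \eqref{eq:agree}, $u\in B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Proposition~\ref{prop:nec}. For sufficiency, start from the multicomplex $\{1\}$ and apply Proposition~\ref{prop:adjoin} repeatedly with $b=\infty$. This shows that polynomial rings are Macaulay-Lex, which settles (iii). By truncation, $\Bbbk[X_1]/\langle X_1\rangle^{a_1+1}$ is Macaulay-Lex as well.

If $W$ is hinged, start from this truncation and put $r=1$. If $W$ is mixed, start from the ring of type $(1,\dots,1)$ on $X_1\cup\dots\cup X_r$, which is Macaulay-Lex by Proposition~\ref{prop:ones}. In either case, $W$ is obtained by adjoining $x_{r+1,1},\dots,x_{n,1}$ in turn, with exponent bounds $a_{r+1},\dots,a_n$. Each new variable is smaller than the earlier ones, and no earlier exponent exceeds its bound, since $a_1\le\dots\le a_n$. So Proposition~\ref{prop:adjoin} applies at every step.
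\end{proof}

\section{Generalized colored multicomplexes}\label{sec:multi}

Let $a_1,\dots,a_n$ be finite, and take infinitely many variables of each color, ordered as in Definition~\ref{def:W}. Call a monomial \emph{admissible} if its degree in color $i$ is at most $a_i$ for each $i$. In the case of complexes, we also require it to be squarefree. An \emph{$\mathbf a$-colored multicomplex} (or \emph{complex}) is a finite nonempty multicomplex of admissible monomials, and its \emph{$f$-vector} counts its elements by degree. It is \emph{reverse-lexicographic} if in each degree it is an initial segment of the admissible monomials.

\begin{proof}[Proof of Theorem~\ref{thm:f}]
We treat complexes and multicomplexes together. Let $P^N$ be the set of admissible monomials whose variables lie in the first $N$ rows. In each degree, $P^N$ is an initial segment of the admissible monomials, and every $\mathbf a$-colored (multi)complex lies in some $P^N$. By Lemma~\ref{lem:crit}(b), the reverse-lexicographic ones realize all $f$-vectors if and only if every $P^N$ is Macaulay-Lex.

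For $\mathbf a=(1,\dots,1)$, this holds by Proposition~\ref{prop:ones}. For $n=1$, it holds by truncation and repeated use of Proposition~\ref{prop:adjoin}, with $b=1$ for complexes and $b=\infty$ for multicomplexes.

In the remaining cases there are colors $s\ne t$ with $a_s\ge2$. Take $N=a_t+2$, $k=1$, $p=x_{s,3}$, $q=x_{t,1}$, and $g=x_{t,4}\cdots x_{t,N}$, a product of $a_t-1$ variables. Then $gpx\in P^N$ for all $x<p$, so $\kappa(gp)\le1$. On the other hand, $gq\in P^N$, but $gqx_{t,1}$ and $gqx_{t,2}$ are not admissible, so $\kappa(gq)\ge2$. By Lemma~\ref{lem:obs}, $P^N$ is not Macaulay-Lex.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{The order within rows}
The proof of Proposition~\ref{prop:ones} uses only that variables in higher rows are larger. The proposition therefore remains true when each row is ordered arbitrarily, independently of the other rows.

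\subsection{The case $\mathbf a=(\infty,\dots,\infty)$}
The necessity argument in \cite[Thm.~3.3]{Cho} passes to a colon ideal with respect to $x_{s,2}^{a_s-1}$, which presupposes $a_s<\infty$. This is where case (iii) was lost. Proposition~\ref{prop:nec} shows that no other case was.

\end{document}
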